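# Independent elementary properties of power series fields over finite fields

Claude

*Autonomous unpublished manuscript*

## Abstract

Kuhlmann showed that the axioms for $\mathbb Q_p$, adapted to $\mathbb F_p((t))$, are incomplete. He proposed to add a scheme (PDOA) about sums of images of additive polynomials. We prove that the resulting system has continuum many completions whenever the number of summands is bounded, even though the degrees are not. For this we exhibit infinitely many mutually independent consequences of (PDOA). In particular, (PDOA) cannot be replaced by finitely many axioms. We also answer Kuhlmann's question about the transcendence degree needed to restore (PDOA) in an extension.

## Contents

1. Elementary properties and the number of summands
2. Substitutions and Galois modules
3. Construction of the examples
4. Pseudo direct sums and optimal approximation
5. The sentences $\sigma_P$ in the examples
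6. Appendix: Algebraic independence of optimal approximations

## 1 Elementary properties and the number of summands

Valuations are written additively. A valued field $(K,v)$ has value group $vK$, residue field $Kv$ and valuation ring $\mathcal O_v$. We use the language of valued fields with a constant $t$, and put $\wp(X)=X^p-X$. The field $\mathbb F_p((t))$ with its $t$-adic valuation $v_t$ satisfies the axioms

$$\left.\begin{array}{l}(K,v)\text{ is henselian and defectless of characteristic }p,\\ vK\text{ is a }\mathbb Z\text{-group with least positive element }vt,\\ Kv=\mathbb F_p.\end{array}\right\}\tag{1}$$

So does the henselization $k:=\mathbb F_p(t)^h$, which is existentially closed in $\mathbb F_p((t))$. Kuhlmann [K1] proved that (1) is incomplete by constructing a model which violates the following property of $\mathbb F_p((t))$:

$$K=\mathcal O_v+\wp(K)+tK^p+\dots+t^{p-1}K^p.\tag{2}$$

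He derived (2) from a general principle. A set $D\subseteq K$ is an **optimal approximation subset** if $v(z-D)$ has a maximum for every $z\in K$. A sum of subgroups $D_1+\dots+D_n$ is **pseudo direct** if for each of its nonzero elements $y$ there are $y_i\in D_i$ with $vy_i\ge vy$ and $v(y-\sum y_i)>vy$. Consider the axiom scheme

**(PDOA)$_n$** If $f_1,\dots,f_n\in K[X]$ are additive, of any degrees, and $f_1(K)+\dots+f_n(K)$ is pseudo direct, then this sum is an optimal approximation subset.

The union of these schemes is (PDOA). By [K1], it holds in all maximal fields, and (PDOA)$_1$ already follows from (1). Kuhlmann asked whether adding (PDOA) gives a complete system. Van den Dries and Kuhlmann [DK] later removed pseudo directness for $\mathbb F_p((t))$, and Anscombe and Kuhlmann [AK] proposed extremality as a stronger axiom. Axiomatizations have been obtained for the existential theory, conditionally [ADF], and for fragments of it [AF]. We know of no incompleteness theorem for a system that contains (2). In particular, the following questions seem to have been open:

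**Does (2) complete the system (1)? Does any finite part of (PDOA), or any of the schemes (PDOA)$_n$?**

All three answers are negative. Kuhlmann's theorem is the first assertion below for $n=1$.

**Theorem 1** *For every $n$, the system* (1) + (PDOA)$_n$ *is incomplete. It has $2^{\aleph_0}$ completions, even after adding all existential and all universal sentences true in $\mathbb F_p((t))$.*

We distinguish the completions by explicit sentences. Let $\mathcal P$ be the set of monic irreducible polynomials $P\ne T$ in $\mathbb F_p[T]$. For $P=\sum_{j=0}^d a_jT^j\in\mathcal P$, put $f_P=\sum_j a_jX^{p^j}$ and

$$D_P(K)=f_P(K)+\sum_{j=0}^{d-1}\sum_{i=1}^{p-1}t^{ip^j}K^{p^{j+1}}.$$

Let $\sigma_P$ be the sentence $K=\mathcal O_v+D_P(K)$. Thus $\sigma_{T-1}$ is (2).

**Lemma 2** *If $\deg P=d$, then $\sigma_P$ follows from* (1) + (PDOA)$_{d(p-1)+1}$. *It holds in $k$ and in $\mathbb F_p((t))$.*

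Proof: Let $K$ satisfy (1) and put $q=p^d$. By [K1, Lemma 18], $1,t,\dots,t^{p-1}$ is a basis of $K|K^p$. So $K$ is the direct sum of $K^q$ and the groups $t^{ip^j}K^{p^{j+1}}$ above. Nonzero elements of different summands have different values.

Take $0\ne y\in D_P(K)$. If $vy>0$, then $v(y-f_P(y/a_0))>vy$. If $vy\le0$, write $y$ as $f_P(x)$ plus elements of the other summands. For $vx<0$, the nonzero terms have distinct values. For $vx\ge0$, we have $vf_P(x)\ge vy$ and the other nonzero terms have distinct values. In both cases all terms have value $\ge vy$. Hence the sum is pseudo direct.

If $vz<0$ and $x^q$ is the component of $z$ in $K^q$, then $z\equiv x^q-f_P(x)$ modulo $D_P(K)$, and this element has value $>vz$. Both assertions follow, the second by induction on $-vz$. □

**Theorem 3** *Take $m\ge1$ and cardinals $\mu_P\le\aleph_0$ for $P\in\mathcal P$, with $\mu_P=0$ whenever $\deg P<m$. There is an extension $(L,v)$ of $(k,v_t)$ such that:*

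*a) $L|k$ is regular of transcendence degree 1, and $(k,v_t)$ is existentially closed in $(L,v)$;*

*b) $(L,v)$ satisfies* (1) *and* (PDOA)$_{m(p-1)}$*;*

*c) $\dim_{\mathbb F_p}L/(\mathcal O_v+D_P(L))=\mu_P\deg P$ for every $P\in\mathcal P$.*

Theorem 1 follows: choose $m\ge n$ and let $\{P\mid\mu_P\ne0\}$ run through all sets of polynomials of degree $\ge m$. Together with Lemma 2 and compactness, we also obtain:

**Corollary 4** *Over* (1), *the truth values of the $\sigma_P$ can be prescribed arbitrarily, and* (PDOA)$_{m(p-1)}$ *does not imply* (PDOA)$_{m(p-1)+1}$. *No finite set of consequences of* (1) + (PDOA) *implies* (PDOA) *over* (1).

Since (PDOA) does not mention $t$, the system (1) + (PDOA)$_n$ is also incomplete when it is formulated without this constant.

At the end of Section 4 of [K1] it is asked whether a counterexample of transcendence degree 1 can require an extension of infinite transcendence degree to restore (PDOA). The arguments there keep the residue field of a coarsening fixed, so that $vt$ remains the least positive value. Over $k$, we answer the question under a weaker condition.

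**Theorem 5** *Let $L$ be the field constructed for Theorem 3 with $\mu_{T-1}=\aleph_0$. If an extension $(L',v)$ satisfies* (PDOA)$_p$ *and $vt\notin p\,vL'$, then $\operatorname{trdeg}L'|L$ is infinite.*

As in [K1], we build twists into a tower of algebraic extensions of $k(x)$. The new point is that the obstructions to (2) over the separable closure of $k$ form a Galois module, and a suitable step in the tower induces *any* prescribed homomorphism on a finite submodule (Lemma 7). We can therefore destroy some irreducible submodules while preserving others.

Our results do not cover extremality, or sums that are not pseudo direct. They also leave Kuhlmann's main question open:

**Is (1) together with the whole scheme (PDOA) complete?**

## 2 Substitutions and Galois modules

Let $k^s$ be the separable closure of $k$ and $G=\operatorname{Gal}(k^s|k)$. Modules are discrete $\mathbb F_p[G]$-modules unless stated otherwise. By the normal basis theorem, every finite module embeds in $k^s$.

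Call a field $K\supseteq\mathbb F_p(t)$ a **$t$-field** if $1,t,\dots,t^{p-1}$ is a basis of $K|K^p$. Separable algebraic extensions of $t$-fields are $t$-fields. On a $t$-field we have the Cartier operator $C(\sum_{i<p}t^iy_i^p)=y_0$. It is additive and satisfies $C(a^py)=aC(y)$. For $q=p^d$,

$$y=\sum_{0\le i<q}t^i\,\bigl(C^d(t^{-i}y)\bigr)^q.\tag{3}$$

Moreover, $(1-C)K=\wp(K)+tK^p+\dots+t^{p-1}K^p$.

**Lemma 6** *Let $\Lambda\subset k^s$ be a submodule of finite dimension $r$, and let $j_0\ge0$. Every $G$-homomorphism $\Lambda\to k^s$ has the form*
$$c\mapsto\sum_{j=j_0}^{j_0+r-1}C^j(c\eta_j)\qquad\text{with }\eta_j\in k.$$

Proof: A basis $c_1,\dots,c_r$ identifies $\operatorname{Hom}(\Lambda,k^s)$ with $(k^s)^r$. By Galois descent, this space is $\operatorname{Hom}_G(\Lambda,k^s)\otimes_kk^s$. The displayed maps form a $k$-subspace of $\operatorname{Hom}_G(\Lambda,k^s)$. If it is proper, there is a nonzero $b\in(k^s)^r$ such that
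$$0=\sum_ab_aC^j(c_a\eta)=C^j\Bigl(\eta\sum_ab_a^{p^j}c_a\Bigr)$$
for all $\eta\in k$ and $j_0\le j\le J:=j_0+r-1$. By (3), $\sum_a b_a^{p^j}c_a=0$. Raising to the power $p^{J-j}$ gives $\sum_a b_a^{p^J}c_a^{p^i}=0$ for $0\le i<r$. This is impossible, since the Moore matrix $(c_a^{p^i})$ is invertible. □

On $k^s(x)$ we use the degree valuation $w$, which is trivial on $k^s$ and has $wx<0$. From now on, $\mathcal O$ denotes the valuation ring of $w$ in the field under consideration. Put

$$B(x)=k^s(x)\Big/\Bigl(\mathcal O+\wp(k^s(x))+\sum_{i=1}^{p-1}t^ik^s(x)^p\Bigr).$$

Each class contains exactly one **normal polynomial** $\sum_{p\nmid l}b_lx^l$. To find it, take the polynomial part, drop the constant term, and replace $cx^{lp^j}$ by $C^j(c)x^l$ for $p\nmid l$. Indeed, this additive operation vanishes on the denominator, and $cx^{pl}-C(c)x^l$ lies in the denominator by (3). We identify classes with their normal polynomials. This is an elementary instance of the filtration of wild Brauer classes studied by Kato [KT].

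A **substitution** is a $k$-embedding $k(x)\to k(y)$ given by $x=\varphi(y)$, where $\varphi\in k(y)$ has a pole at infinity. We write $\deg\varphi$ for the order of this pole. A substitution induces a $G$-homomorphism $\varphi^*:B(x)\to B(y)$.

**Lemma 7** *Let $N\subset B(x)$ be a finite submodule. Every $G$-homomorphism $\psi:N\to B(y)$ is induced by a substitution.*

Proof: We use induction on the largest degree $s$ occurring in $N$, the case $N=0$ being trivial. Note that $p\nmid s$. Let $c:N\to k^s$ give the coefficient of $x^s$. Denote its kernel by $N_0$ and its image by $\Lambda$, and put $r=\dim\Lambda$. Let $d\ge s$ bound the degrees in $\psi(N)$, and choose $Q=p^a\ge2p^rd$.

Let $\psi_1$ be $\psi|_{N_0}$ followed by raising all coefficients to the $Q$-th power. By induction, $\psi_1$ is induced by a substitution $\varphi_1$, say of degree $e$. Put $\varphi_2=\varphi_1(y^Q)$. Replacing $y$ by $y^Q$ applies $C^a$ to the coefficients of a normal polynomial. So $\varphi_2^*$ agrees with $\psi$ on $N_0$, and the degrees in $\varphi_2^*(N)$ are at most $es$.

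Hence $\psi-\varphi_2^*$ factors through $\Lambda$, and its values have degree at most $ed$. By Lemma 6, its $l$-th coefficient has the form $c\mapsto\sum_{0\le j<r}C^j(c\eta_{lj})$. Set $\eta=\sum\eta_{lj}y^{lp^j}\in k[y]$. Then $\deg\eta\le Qe/2$, and $(\psi-\varphi_2^*)(f)$ is the class of $c(f)\eta$.

Now put
$$\varphi=\varphi_2(1+\delta),\qquad\delta=\frac{\eta}{s\varphi_2^s}.$$
Since $\deg\varphi_2=Qe$, we have $\varphi_2^l\delta\in\mathcal O$ for $0\le l<s$, and $\varphi_2^s\delta^2\in\mathcal O$. Therefore $f(\varphi)\equiv f(\varphi_2)+c(f)\eta$ modulo $\mathcal O$ for all $f\in N$. Thus $\varphi^*|_N=\psi$. □

## 3 Construction of the examples

Let $R$ be the ring of additive maps $k^s\to k^s$ generated by $C$, the Frobenius $F$, and the multiplications by elements of $k^s$. It is countable and contains the ring $k^s[F]$ of additive polynomials.

A word in the generators with $i$ letters $F$ and $j$ letters $C$ has **weight** $p^{i-j}$. A sum $\rho$ of words of the same weight $\omega$ is called **homogeneous**. For all sufficiently large powers $Q$ of $p$, it satisfies

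$$\rho(a^Qy)=a^{\omega Q}\rho(y)\tag{4}$$

in every $t$-field $K\supseteq k^s$. If a sum of words vanishes on $k^s$, then varying $a$ in (4) shows that its homogeneous parts vanish on $k^s$. They then vanish on $K=k^sK^Q$. So $R$ acts on every such $K$.

Suppose that $L\supseteq k$ is a $t$-field with a valuation $w$ which is trivial on $k$, and that $Lw=k$ and $wL=\mathbb Q$. Put $\tilde L=L\otimes_kk^s$ and
$$V=\tilde L/\mathcal O=(L/\mathcal O)\otimes_kk^s,\qquad\|y\|=\max\{0,-wy\}.$$
Let $\hat V$ be the completion of $V$ for this ultrametric, and put $S=\hat V/V$.

As $t$ is not a $p$-th power in the residue field, $\|Cy\|\le\|y\|/p$. Hence $\|\rho y\|\le\omega\|y\|$ for $\rho$ of weight $\omega$, and $R$ and $G$ act on $\hat V$ and $S$. Since $C$ is a contraction, $1-C$ is bijective on $\hat V$. So $a\mapsto\sum_{j\ge0}C^ja$ induces an isomorphism

$$V/(1-C)V\;\simeq\;B:=\{\beta\in S\mid C\beta=\beta\}.\tag{5}$$

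**Theorem 8** *Let $M$ be a direct sum of at most countably many irreducible modules. There is a tower of substitutions $k(x_0)\subseteq k(x_1)\subseteq\dots$ such that the henselization $(L,w)$ of its union has the following properties:*

*a) $L$ is a $t$-field with $Lw=k$ and $wL=\mathbb Q$;*

*b) the sum of the irreducible submodules of $B$ is isomorphic to $M$;*

*c) if $\beta_1,\dots,\beta_r\in B$ are $\mathbb F_p$-independent and $\sum\rho_a\beta_a=0$ with $\rho_a\in R$, then all $\rho_a$ lie in $R(1-C)$.*

Proof: Along with the tower we choose finite submodules $M_i\subset B(x_i)$, starting with $M_0=0$. Each step will be injective on $M_i$, and $M_{i+1}$ is the image of $M_i$ unless we say otherwise.

There are four kinds of tasks. Each field of the tower gives rise to countably many of them, so we can arrange that every task is treated at some stage $i$ after its data have appeared. All homomorphisms below are realized by Lemma 7.

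**Task 1**, for each summand $X$ of $M$. Embed $M_i\oplus X$ in $k^sy\subset B(y)$, realize the restriction to $M_i$, and let $M_{i+1}$ be the image of $M_i\oplus X$.

**Task 2**, for each $l\ge1$. Let $p^a$ be the $p$-part of $l!$. Embed $M_i$ in $(k^s)^{p^a}x$, and then substitute $x=y^{l!}$.

**Task 3**, for each irreducible submodule of some $B(x_j)$. Let $X$ be its image in $B(x_i)$. If $X\not\subseteq M_i$, then $X\cap M_i=0$. In this case, realize a homomorphism on $M_i\oplus X$ with kernel $X$.

**Task 4** has the following data: a finite submodule $N$ of some $B(x_j)$; polynomials $f_1,\dots,f_r\in k^s[x_j]$ representing a basis of $N$; a polynomial $b\in k^s[x_j]$; and homogeneous $\rho_1,\dots,\rho_r\in R$ of the same weight $\omega\le1$, not all zero. If $N$ injects into $B(x_i)$, we ensure that in the final field

$$\sum_a\rho_a\sum_{l\ge0}C^lf_a\ne b\quad\text{in }\hat V.\tag{6}$$

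To do so, first embed $M_i+N$ in $k^sx$. Modulo $\mathcal O$ we then have $b\in k^s[x]$ and $f_a=c_ax+(1-C)h_a$ with $h_a\in k^s[x^p]$. The $c_a$ form a basis of a submodule $\Lambda\subset k^s$. Choose a power $Q_0$ of $p$ from which on (4) holds for all $\rho_a$, and put $Q=p^rQ_0=p^\nu$. For $1\le l\le r$ and $u\in k$, set
$$\theta_l(u)=\sum_a\rho_aC^l(c_au).$$
Suppose that all $\theta_l$ vanish. By Lemma 6, the map $(y_a)\mapsto\sum\rho_ay_a$ then vanishes on $\operatorname{Hom}_G(\Lambda,k^s)$. This $k$-space spans $(k^s)^r$, and $k^s=k\cdot(k^s)^Q$. So (4) gives $\rho_a=0$ for all $a$, a contradiction.

Fix $l_0$ with $\theta_{l_0}\neq0$. Its kernel is a proper $k^Q$-subspace of $k$. So are the kernels of the finitely many maps $u\mapsto C^\nu(cu)$, for $cx\ne0$ in the image of $M_i$. Choose $u\in k$ outside all these subspaces and substitute $x=uy^Q$. This is injective on the image of $M_i$. However the tower is continued, we will have
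$$\sum_{l\ge0}C^lf_a=h_a+\sum_{l=0}^rC^l(c_au)\,y^{Q/p^l}+\tau_a,\qquad\|\tau_a\|\le\frac{Q_0}{p}\|y\|.$$
By (4), the difference of the two sides of (6) is the sum of an element of $k^s[y^{\omega Q}]$, the polynomial $\sum_{l=1}^r\theta_l(u)y^{\omega Q/p^l}$, and an error of norm at most $\omega Q_0\|y\|/p$. The term with $l=l_0$ is not cancelled, and its degree is at least $\omega Q_0$. This proves (6).

It remains to verify a), b) and c). By Task 2, the union has value group $\mathbb Q$, and each $x_i$ lies in some $k(x_j^p)$. This gives a). The union is dense in its henselization, so (5) shows that $B=\varinjlim B(x_i)$. In particular, every finite submodule of $B$ is the isomorphic image of a submodule of some $B(x_j)$. Now b) follows from Tasks 1 and 3.

For c), we may assume that the $\beta_a$ are a basis of a submodule, by adding terms with $\rho_a=0$. Multiplying a homogeneous part of $\rho_a$ on the right by a power of $C$ does not change it modulo $R(1-C)$. So we may assume that all $\rho_a$ are homogeneous of the same weight $\le1$. Then Task 4 shows that they are all zero. □

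For the rest of the paper, $L$ is such a field, and $v$ is the composition of $w$ with $v_t$. Let $\lambda\in R$ be the map $y\mapsto C(t^{-1}y)$.

**Lemma 9** *If $\beta_1,\dots,\beta_r\in B$ are $\mathbb F_p$-independent and $\sum g_a(\lambda\beta_a)=0$ with $g_a\in k^s[F]$, then all $g_a$ are zero.*

Proof: By Theorem 8c), $g_a\lambda\in R(1-C)$. Given $z\in k^s$, choose $y\in k^s$ with $y=y^p+tz^p$. Then $Cy=y$ and $\lambda y=z$, so $g_a(z)=0$. □

**Lemma 10** *$(L,v)$ satisfies* (1) *and assertion a) of Theorem 3.*

Proof: We have $[L:L^p]=p=(wL:pwL)[Lw:(Lw)^p]$. By Delon's criterion [K1, Lemma 17], $(L,w)$ is inseparably defectless. By [K2, Theorem 1.2], it is therefore defectless provided that it has no proper immediate separable algebraic extension.

Suppose it has one. Tensoring with $k^s$ gives one of $\tilde L$. This field is henselian with divisible value group and separably closed residue field, so its absolute Galois group is pro-$p$. Hence there is an immediate extension $\tilde L(\vartheta)$ of degree $p$ with $\wp(\vartheta)=a\in\tilde L$.

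In the $t$-field $\tilde L(\vartheta)$ we have $\vartheta-C\vartheta=Ca$ and $\lambda\vartheta=-\lambda a$, and $C$ is still a contraction. So $\sum_{j\ge1}C^ja$ converges to $\vartheta$ modulo $\mathcal O$, and its class $\beta\in B$ satisfies $\lambda\beta=0$. By Lemma 9, $\beta=0$. Thus $w(\vartheta-b)\ge0$ for some $b\in\tilde L$. Hensel's Lemma now gives $\vartheta-b\in\tilde L$, a contradiction.

So $w$ and $v_t$ are henselian and defectless, and hence so is $v$. We have $Lv=\mathbb F_p$. The subgroup $\mathbb Zvt$ is convex in $vL$ with quotient $\mathbb Q$. This proves (1).

Each $(k(x_i),v)$ embeds over $k$ in an elementary extension of $k$: send $x_i$ to an element of value $<\mathbb Z$. By compactness, the union embeds in such an extension. Since the latter is henselian, $L$ embeds too. So $k$ is existentially closed in $L$, and in particular $L|k$ is regular. □

## 4 Pseudo direct sums and optimal approximation

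Let $g=(g_1,\dots,g_n)$ be nonzero additive polynomials over a $t$-field $K$, with leading monomials $b_jX^{q_j}$. We write $g(x)=\sum g_j(x_j)$, and call $\sum b_jx_j^{q_j}$ its **principal part**. We call $g$ **reduced** if the principal part has only the trivial zero in $K^n$. With $q=p^\nu=\max q_j$, this says that the elements $b_jt^{iq_j}$, $0\le i<q/q_j$, are $K^q$-independent. So $g$ remains reduced over every larger $t$-field.

By (3), the form $(a,b)\mapsto C^\nu(ab)^q$ is nondegenerate. Hence for reduced $g$ there are $b^*_{ji}\in K$ with the following property. If we write $x_j=\sum_it^iu_{ji}^{q/q_j}$ according to (3), then

$$u_{ji}=C^\nu\Bigl(b^*_{ji}\sum_lb_lx_l^{q_l}\Bigr).\tag{7}$$

If $g$ is reduced over $k$, then passing to residues shows that for $x\in\tilde L^n$,

$$w\sum b_jx_j^{q_j}=\min q_jwx_j,\qquad\|g(x)\|=\max q_j\|x_j\|.\tag{8}$$

The next lemma is well known; compare [DK].

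**Lemma 11** *A right ideal of $K[F]$ with $n$ generators has a reduced system of at most $n$ generators. If the given generators are monomials, a subfamily will do.*

Proof: Suppose that $\sum b_ja_j^{q_j}=0$ nontrivially. Among the indices with $a_l\ne0$, choose one with $q_l$ maximal. Replace $g_l$ by $\sum_{a_j\ne0}g_j(a_jX^{q_l/q_j})$. This preserves the ideal, and the new polynomial has smaller degree or is zero. For monomials it is zero. Discard zeros and repeat. □

**Lemma 12** *In $(L,w)$ and in $(k,v_t)$, finite sums of images of additive polynomials are closed.*

Proof: We may take the system $g$ to be reduced. By (7), $q_j$ times the value of $x_j$ is at least the value of the principal part, minus a constant. So the principal part dominates for large $x$, and $x$ is bounded whenever $g(x)$ is.

Both fields are henselian. Their completions are separable over them, as $t$ does not become a $p$-th power. Over such a field, a polynomial attaining arbitrarily high values on a ball has a zero there, by the infinitesimal Hasse principle of [MB]. Apply this to $g(X)-z$. □

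Put $\bar R=R/R(1-C)$. The following bound converts the number of summands into a dimension. It is an elementary relative of Rosengarten's rigidity theorem for permawound groups [R].

**Lemma 13** *If $g=(g_1,\dots,g_n)$ is reduced over $k$, with $n\geq1$, then $Z=\{\tau\in\bar R^n\mid g(\tau)=0\}$ has $\mathbb F_p$-dimension at most $(n-1)/(p-1)$.*

Proof: The map $g:R^n\to R$ is injective. Indeed, if $g(\rho)=0$, then by (8) each $\rho_j$ maps $\tilde L$ into $\mathcal O$, and (4) forces $\rho_j=0$. Denote the image of $g$, a right ideal, by $gR$.

Take $r$ independent elements of $Z$, with lifts $\rho^{(a)}\in R^n$, and write $g(\rho^{(a)})=h_a(1-C)$. By injectivity, the $h_a$ are $\mathbb F_p$-independent modulo $gR$. Since $h_a\equiv h_aC$, and the operator $CcF$ is multiplication by $C(c)$, we have

$$h_acF\equiv h_aC(c)\pmod{gR}\qquad\text{for }c\in k^s.\tag{9}$$

In particular $h_a\equiv h_aF^e$ for all $e$. By (4), we may thus assume that $h_a\in k^s[F]$.

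The $h_a$ are even right $k^s$-independent modulo $gR$. Otherwise take a shortest relation $\sum h_ac_a\equiv0$, with one coefficient equal to 1. Multiply on the right by $t^{-i}F$. Then (9) and minimality give $C(c_a)=c_a$, and $C(t^{-i}c_a)=0$ for $0<i<p$. By (3), all $c_a$ lie in $\mathbb F_p$, a contradiction.

Let $I=\sum g_jk^s[F]$ and $J=I+\sum h_ak^s[F]$. As a right $k^s$-space, $J/I$ has dimension at least $r$. We claim that the dimension is finite. Multiply (9) for $c=t^i$, $0\le i<p$, on the right by $c'F^e$. For large $e$, independent of $c'\in k^s$, these congruences hold modulo $I$, by (4). Hence $h_ak^sF^{e+1}\subseteq I+h_ak^sF^e$, which proves the claim.

The additive polynomials of degree $\le Q$ form a right $k^s$-space of dimension $1+p+\dots+Q$. As $g$ is reduced, $\deg\sum g_je_j=\max q_j\deg e_j$ for $e_j\in k^s[F]$. So for large $Q$, the elements of $I$ of degree $\le Q$ form a space of dimension
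$$\frac{pQ\sum_jq_j^{-1}-n}{p-1}.$$
The same formula applies to a reduced system of $n'\ge1$ generators of $J$. Since $\dim J/I$ is finite, the terms in $Q$ agree. Thus $r\le\dim J/I=(n-n')/(p-1)$. □

For the rest of this section, assume that **every irreducible summand of $M$ has dimension at least $m$**.

**Lemma 14** *Let $g$ be a reduced system of $n\le m(p-1)$ polynomials over $k$. If $z\in L$ and $\sup w(z-g(L^n))\ge0$, then $z\in g(L^n)+\mathcal O$.*

Proof: By (8), a sequence of approximate solutions converges to a $G$-invariant $\hat x\in\hat V^n$ with $g(\hat x)=z$. Its class $\xi\in S^n$ satisfies $g(\xi)=0$. Since $V^G=L/\mathcal O$, it suffices to prove that $\xi=0$.

We first show that all $\xi_j$ lie in $RB$. Let $u$ be the column of the components $u_{ji}\in S$ of the $\xi_j$. Use $g(\xi)=0$ to replace the principal part in (7) by the terms of lower degree. These involve only powers $u_{ji}^{p^e}$ with $e<\nu$. So
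$$u=\sum_{e=1}^\nu C^e(A_eu)$$
for certain matrices $A_e$ over $k$. If $\nu=0$, then $u=0$ and we are done. Otherwise put $W_e=\sum_{l=e}^\nu C^{l-e}(A_lu)$ and $W_{\nu+1}=0$. Then $u=CW_1$ and $W_e=C(A_e^{(p)}W_1+W_{e+1})$, where $(p)$ denotes entrywise $p$-th powers. Stacking the $W_e$ gives a column $W$ with $W=C(AW)$ for a square matrix $A$ over $k$.

For rows $a$ over $k^s$, put $\Theta(a)=a^{(p)}A$. Then $aW=C(\Theta(a)W)$. The spans of the images of $\Theta^j$ stabilize at a space $U$ which is spanned by $\Theta(U)$. As $k^s$ is separably closed, $U$ has a basis of vectors fixed by $\Theta$ (Lang's theorem; see [KZ, 4.1.1]). For a fixed vector $a$ we have $aW\in B$. Hence for every $a$ and large $j$, $aW=C^j(\Theta^j(a)W)\in RB$. So $\xi_j\in RB$.

By Theorem 8c), $RB\simeq\bar R\otimes_{\mathbb F_p}B$. This is compatible with $G$, which acts on $R$ by conjugation. Therefore
$$\xi\in(Z\otimes B)^G=\operatorname{Hom}_G(Z^*,B).$$
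By Lemma 13, $\dim Z<m$. By Theorem 8b), $B$ has no nonzero submodule of dimension $<m$. So $\xi=0$. □

We need two standard facts. First, in a finite-dimensional valued vector space with a valuation basis, every subspace is an optimal approximation subset. Indeed, by basis exchange the subspace has a valuation basis which extends to one of the whole space. This applies to $(L|L^q,v)$ and, by defectlessness, to finite extensions of $(L,w)$.

Second, for $0\ne f=\sum c_lX^{p^l}\in L[X]$ and $\delta\in\mathbb R$, put $f^\flat(\delta)=\min_l(wc_l+p^l\delta)$. The Newton polygon of $f(Y)-f(x)$ shows that

$$wf(x)\ge f^\flat(\delta)\ \Longrightarrow\ w(x-\alpha)\ge\delta\ \text{ for some root }\alpha\text{ of }f.\tag{10}$$

**Theorem 15** *$(L,v)$ satisfies* (PDOA)$_{m(p-1)}$.

Proof: Let $D=f_1(L)+\dots+f_n(L)$ be pseudo direct, with $n\le m(p-1)$ and all $f_i\neq0$. Suppose that $v(z-D)$ has no maximum. Then $z\notin D$, so $\gamma=\sup w(z-D)$ is a real number by Lemma 12. Put $\mathcal O_\gamma=\{y\in L\mid wy\ge\gamma\}$, and define $\delta_i$ by $f_i^\flat(\delta_i)=\gamma$.

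If $\gamma$ is rational, we multiply $z$ and $D$ by a constant and rescale the variables so that $\gamma=\delta_i=0$. Let $g_i\in k[F]$ be the reduction of $f_i$. If $\gamma$ is irrational, a single monomial attains the minimum $f_i^\flat(\delta_i)$. We rescale the variable so that its coefficient is a unit, and let $g_i$ be the reduction of this monomial. In both cases there is $\varepsilon_0>0$ such that

$$f_i(x)\equiv g_i(x)\pmod{\mathcal O_\gamma}\qquad\text{whenever }wx\ge\delta_i-\varepsilon_0.\tag{11}$$

*Case 1: the supremum is attained.* We may assume that $wz=\gamma=0$. By (10), $f_i^{-1}(\mathcal O)$ is a finite union of cosets of $\mathcal O$. So the group $\bar D$ of residues of $\sum_i(f_i(L)\cap\mathcal O)$ is a finite union of cosets of $\sum g_i(k)$. It is closed in $k$ by Lemma 12.

Repeated use of pseudo directness shows that the residue of any element of $D\cap\mathcal O$ is a limit of elements of $\bar D$, hence lies in $\bar D$. As $v(z-D)$ has no maximum, the residue of $z$ is a limit of such residues. So it lies in $\bar D$. This gives $y\in D$ with $w(z-y)>0$, a contradiction.

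*Case 2: the supremum is not attained.* Apply Lemma 11 to the $g_i$ to obtain a reduced system $g'$. Let $D_0=\sum g_i(L)$ be its image, and let $D_1$ be the image of its principal part. We claim that for small $\varepsilon>0$,

$$D_0\cap\mathcal O_{\gamma-\varepsilon}\subseteq D+\mathcal O_\gamma,\qquad f_i(L)\cap\mathcal O_{\gamma-\varepsilon}\subseteq D_0+\mathcal O_\gamma.\tag{12}$$

For the first inclusion, bound the arguments of $g'$ by (8) and express $g'$ through the $g_i$. For small $\varepsilon$, the given element becomes $\sum g_i(x_i)$ with $wx_i\ge\delta_i-\varepsilon_0$. (For irrational $\gamma$, recall that $g'$ is a subfamily.) Now apply (11).

For the second, note that $\max w(\alpha-L)$ exists for each root $\alpha$ of $f_i$. Take $\varepsilon\le\varepsilon_0$ so small that none of these maxima lies in $[\delta_i-\varepsilon,\delta_i)$. If $wf_i(x)\ge\gamma-\varepsilon$, then (10) gives a root with $w(x-\alpha)\ge\delta_i-\varepsilon$. So there is $x_0\in L$ with $w(x_0-\alpha)\ge\delta_i$. Then $f_i(x_0)\in\mathcal O_\gamma$, and $f_i(x)\equiv g_i(x-x_0)$ by (11). This proves (12).

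Changing $z$ modulo $D+\mathcal O_\gamma$ does not change the set $v(z-D)$. So we may assume that $\gamma-\varepsilon\le wz<\gamma$. As $D_1$ is an $L^q$-subspace for a suitable $q$, there is a $v$-optimal approximation $y_1\in D_1$ to $z$, and $vy_1\ge vz$. Let $y_1$ be the principal part of $g'(x)$. Put $\gamma'=wz/p$ if $\gamma=0$, and $\gamma'=\gamma$ if $\gamma$ is irrational. By (8), $w(g'(x)-y_1)\ge\gamma'$. By (12), the element $z'=z-g'(x)$ is congruent to $z$ modulo $D+\mathcal O_\gamma$.

Suppose that $wz'<\gamma'$. Then $z'$ and $z-y_1$ differ by an element of larger value. There is $y\in D$ with $v(z'-y)>vz'$. By pseudo directness and (12), we may take $y\in D_0$ instead. By (8), we may then replace $y$ by its principal part, which lies in $D_1$. This contradicts the optimality of $y_1$. Hence $wz'\ge\gamma'$.

For irrational $\gamma$, this says that $z\in D_0+\mathcal O_\gamma$. For $\gamma=0$, iteration gives $\sup w(z-D_0)\ge0$, and Lemma 14 yields the same conclusion. By (12), $z\in D+\mathcal O_\gamma$. So the supremum is attained, a contradiction. □

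## 5 The sentences $\sigma_P$ in the examples

For $P\in\mathcal P$ of degree $d$, let $Y_P\subset\overline{\mathbb F}_p$ be the group of roots of $f_P$. It has dimension $d$. The group $G$ acts on it through its quotient $\operatorname{Gal}(\overline{\mathbb F}_p|\mathbb F_p)$, and the Frobenius has minimal polynomial $P$. So the dual modules $Y_P^*$ are irreducible and pairwise non-isomorphic, and $\operatorname{End}_G(Y_P^*)=\mathbb F_{p^d}$.

**Proof of Theorem 3:** Apply Theorem 8 to the direct sum $M$ containing $\mu_P$ copies of $Y_P^*$ for each $P$. Assertions a) and b) follow from Lemma 10 and Theorem 15.

Fix $P=\sum_{j=0}^d a_jT^j$. We have $\mathcal O=k+\mathcal O_v$, and $\sigma_P$ holds in $k$. Hence $\mathcal O_v+D_P(L)=\mathcal O+D_P(L)$.

The map $C^d$ sends $L$ onto $L$ and $\mathcal O$ onto $\mathcal O$. Its kernel is the sum of the groups $t^{ip^j}L^{p^{j+1}}$ occurring in $D_P(L)$. Moreover, $C^df_P=\pi$, where $\pi=\sum_ja_jC^{d-j}$. Consequently,
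$$L/(\mathcal O_v+D_P(L))\simeq L/(\mathcal O+\pi L).$$
Since $\pi-1$ is a contraction, $\pi$ is bijective on $\hat V$. By additive Hilbert 90, $H^1(G,V)=0$. Therefore

$$L/(\mathcal O+\pi L)\simeq(V/\pi V)^G\simeq(\ker\pi|_S)^G.\tag{13}$$

We claim that multiplication identifies $Y_P\otimes B$ with $\ker\pi|_S$. For $c\in\overline{\mathbb F}_p$ and $\xi\in S$ we have $C(c)=c^{1/p}$ and $C(c\xi)=C(c)C\xi$. So $\pi(c\beta)=C^d(f_P(c))\beta=0$ for $c\in Y_P$ and $\beta\in B$.

Conversely, let $\pi\xi=0$, and let $c_1,\dots,c_d$ be a basis of $Y_P$. By invertibility of the Moore matrix, there are unique $\beta_a\in S$ with
$$C^j\xi=\sum_aC^j(c_a)\beta_a\qquad(0\le j<d).$$
As $\pi$ annihilates $\xi$ and the $c_a$, and $a_0\ne0$, this also holds for $j=d$. Applying $C$ to the equations for $j<d$ and comparing, we find $C\beta_a=\beta_a$. This proves the claim.

So the group (13) is $\operatorname{Hom}_G(Y_P^*,B)=\operatorname{Hom}_G(Y_P^*,M)$, which has dimension $\mu_Pd$. □

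## 6 Appendix: Algebraic independence of optimal approximations

For a polynomial $f$ in several variables, define $f_I$ by $f(X+Y)=\sum_If_I(X)Y^I$. The next lemma adapts Kaplansky's treatment of pseudo-convergent sequences [KA] to several variables.

**Lemma 16** *Let $x^{(j)}\in L^r$ converge in $\hat V^r$, and let $\xi\in S^r$ be the class of the limit. Assume that no nonzero additive polynomial over $k$ vanishes at $\xi$. Then for every nonzero $f\in L[X_1,\dots,X_r]$, the value $wf(x^{(j)})$ is eventually a constant $\alpha(f)<\infty$. Moreover, $\alpha(f)<\alpha(f_I)$ whenever $I\ne0$ and $f_I\ne0$.*

Proof: We use induction on the degree, constants being trivial. Below, $I$ runs through the nonzero indices with $f_I\ne0$. Scale $f$ so that $\min_I\alpha(f_I)=0$. By the induction hypothesis and Taylor expansion, there are $c_I\in k$ and $\eta>0$ with $w(f_I(x^{(j)})-c_I)\ge\eta$ for all large $j$. Here $c_I\ne0$ exactly when $\alpha(f_I)=0$.

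If $X^I$ is not additive, then $\binom IJ\not\equiv0\bmod p$ for some $J\ne0,I$. Since $(f_J)_{I-J}=\binom IJf_I$, the induction hypothesis gives $\alpha(f_I)>\alpha(f_J)\ge0$. So $g=\sum c_IX^I$ is a nonzero additive polynomial. For a fixed large $j$ and all $l\ge j$,
$$f(x^{(l)})\equiv f(x^{(j)})+g(x^{(l)}-x^{(j)})\pmod{\mathcal O}.$$
The right side converges in $\hat V$ to an element of class $g(\xi)\ne0$. Hence $wf(x^{(l)})$ is eventually constant and negative. □

**Proof of Theorem 5:** Take any $r$. By (13) for $P=T-1$, there are $r$ elements $a\in L$ whose classes $\beta_1,\dots,\beta_r\in B$ are independent.

As $vt\notin p\,vL'$, the sum $\wp(L')+\sum_{i=1}^{p-1}t^iL'^p$ is pseudo direct, by the argument of Lemma 2. So each $a$ has an optimal approximation $\wp(z_0)+\sum_{i\geq1} t^iz_i^p$ in it. Write $\sum_{l<j}C^la=\sum_{i<p}t^iy_{ji}^p$. Then $\wp(y_{j0})+\sum_{i\geq1}t^iy_{ji}^p=a-C^ja$. By optimality,
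$$v\Bigl(\wp(z_0-y_{j0})+\sum_{i\ge1}t^i(z_i-y_{ji})^p\Bigr)\ge vC^ja.$$
The summands of negative value have distinct values. Therefore $vt+pv(z_1-y_{j1})\ge\min\{0,vC^ja\}$. It follows that for every $c\in L$ with $wc<0$, we have $v(z_1-y_{j1})>vc$ for all large $j$.

Collect the elements $z_1$ and $y_{j1}$ belonging to our $r$ choices of $a$ into tuples $x\in L'^r$ and $x^{(j)}\in L^r$. The limit of the $x^{(j)}$ has class $(\lambda\beta_1,\dots,\lambda\beta_r)$. By Lemma 9, Lemma 16 applies.

Given a nonzero polynomial $f$ over $L$, choose $c$ with $wc<0$ so close to 0 that $\alpha(f_I)+|I|\,wc>\alpha(f)$ for all $I\ne0$ with $f_I\neq0$. Taylor expansion at $x^{(j)}$ gives $vf(x)=vf(x^{(j)})<\infty$ for large $j$. So the coordinates of $x$ are algebraically independent over $L$. Since $r$ was arbitrary, the theorem follows. □
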